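\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}

\title{Sharp maximum norm convergence of summation--by--parts methods for the wave equation, uniformly in the penalty parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave equation on a cube of any dimension, discretized by diagonal norm summation--by--parts operators of any order $2p$, with Dirichlet data imposed by penalty terms. Wang and Kreiss showed that the convergence rate drops when the penalty parameter $\tau$ equals its stability limit $\tau_*$. We determine the size of the error over the whole stable range of $\tau$, in every L$_q$ norm with $2\le q\le\infty$. For a generic smooth solution it is bounded above and below by constant multiples of
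\[
h^{2p}+h^{1/q}\Big(h^{p+2}+\frac{h^{r+2}}{|\tau-\tau_*|+h^2}\Big),
\]
where $r\ge p$ is the number of vanishing moments of a boundary mode. For fixed $\tau>\tau_*$, the rate is thus exactly $\min(2p,p+5/2)$ in L$_2$ and $\min(2p,p+2)$ in the maximum norm, with no logarithmic loss at edges or corners. The drop at $\tau_*$ can always be removed by changing the boundary derivative stencil. At $\tau_*$, the analysis reproduces published numerical errors to about one percent.
\end{abstract}

\section{Introduction}
Summation--by--parts (SBP) difference operators \cite{KS,MN}, combined with simultaneous approximation terms (SAT) at the boundary \cite{CGA}, give stable high order schemes for wave propagation. Stability comes at a price in local accuracy. A diagonal norm operator of interior order $2p$ has a truncation error $\cO(h^p)$ in a few boundary rows. For Dirichlet data, the energy estimate also requires the penalty parameter $\tau$ to be at least a limit value $\tau_*$ \cite{AK,MHI}.

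The effect of the boundary rows is traditionally studied by normal mode analysis \cite{G,SN06}. Our starting point is the main theorem of Wang and Kreiss \cite[Theorem 2.1]{WK}, which concerns the half line and the L$_2$ norm in space and time. For $2p=2,4,6$ it gives the rates $2,4,5$ when $\tau>\tau_*$ is fixed, and $1.5,2.5,3.5$ when $\tau=\tau_*$. We understand that the journal version of \cite{WK} sharpens $5$ to $5.5$, and we claim no novelty for that value. The evidence in \cite{WK} for sharpness, and for the rates in the maximum norm, is numerical.

Wang, Nissen and Kreiss \cite{WNK} extended the L$_2$ analysis to two dimensions. Sv\"ard and Nordstr\"om \cite{SN19} obtained the rate $\min(2p,p+2)$ for energy stable schemes that are nullspace consistent and nullspace invariant, and indicated an extension to several dimensions in \cite{SN21}. Eriksson \cite{E} inverted the SBP--SAT matrix for operators of arbitrary order, and showed that a stable penalty can make it singular. We are not aware of an earlier estimate that is uniform as $\tau\to\tau_*$, or of a sharp maximum norm estimate for these schemes in a domain with corners.

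Our findings hold for all orders and all dimensions. 1) One formula gives the size of the error for every stable penalty, including penalties that depend on $h$. 2) The formula holds at the level of each L$_q$ norm, $2\le q\le\infty$, uniformly in time, and is matched by a lower bound for each operator. 3) The loss at $\tau_*$ is governed by the moments of a single boundary mode, and a suitable boundary derivative removes it.

The L$_2$ bound uses an elliptic projection and duality, as in finite element analysis \cite{Ba}. The maximum norm is harder, because the wave group is not bounded in that norm, and the error contains grid scale waves that leave the boundary at $t=0$. We first compare the scheme with a sine expansion, using the sampling argument that underlies operator Bernstein inequalities \cite{AP}. We then bound the resulting multiple oscillatory sums. This last step is a multidimensional relative of the theorem of Estep, Loss and Rauch \cite{ELR} on dispersive schemes with data of bounded variation.

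The scheme and the main theorem are presented in \S\ref{sec:scheme}. The upper bound is proved for L$_2$ in \S\ref{sec:L2} and for the other norms in \S\ref{sec:max}. The lower bound follows in \S\ref{sec:lower}. In \S\ref{sec:ext} we treat the half line and variable wave speed, and in \S\ref{sec:num} we compare with the experiments of \cite{WK}. We conclude in \S\ref{sec:concl}. The oscillatory sums are estimated in the appendix.

\section{The wave equation with Dirichlet boundary condition}\label{sec:scheme}
Let $\Omega=[0,1]^d$, $d\ge1$, and let $U\in C^\infty(\Omega\times[0,T])$ solve
\begin{equation}\label{wave}
U_{tt}=\nabla^2U+F\quad\text{in }\Omega,\qquad U=g\quad\text{on }\partial\Omega .
\end{equation}
Neither the data nor their derivatives are assumed to vanish anywhere.

The central stencil of order $2p$ for $-d^2/dx^2$ has the symbol
\begin{equation}\label{symbol}
\begin{split}
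a(\theta)=\sum_{|l|\le p}a_le^{il\theta}&=\sum_{k=1}^p\frac{2((k-1)!)^2}{(2k)!}\Big(2\sin\frac\theta2\Big)^{2k}\\
&=\theta^2-c_p\theta^{2p+2}+\cO(\theta^{2p+4}),\qquad c_p>0 .
\end{split}
\end{equation}
We describe the boundary closure on the grid $j=0,1,\dots$ with unit spacing. There we identify a function with its sequence of values, and write $e_j$ for the unit vectors. An SBP operator is given by a matrix $\bar H=\operatorname{diag}(H_j)$ with $H_j>0$, a real symmetric matrix $\bar A$ and a real vector $b$. For some $m\ge p$ and all $j\ge m$,
\[
H_j=1,\qquad b_j=0,\qquad(\bar Av)_j=\sum_la_lv_{j+l}.
\]
The second derivative is approximated by $-\bar H^{-1}(\bar A+e_0b^T)$. We make two assumptions.
\begin{itemize}
\item[(A1)] For polynomials $f$ of degree at most $p+1$, we have $b^Tf=f'(0)$ and $\bar Af+f'(0)e_0=-\bar Hf''$.
\item[(A2)] $v^T\bar Av>0$ for every nonzero real $v\in\ell^2$.
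\end{itemize}
The first is the usual accuracy requirement. The second says that $\bar A$ is positive semi-definite and has no spurious null vector at the boundary. Both hold for the operators in \cite[Theorem 2.1]{WK}; see \S\ref{sec:num}.

On $[0,1]$ we take $h=1/N$ and $x_j=jh$, and write $R$ for restriction to the grid. Let $H$ and $A$ be the matrices of size $N+1$ with the above closure at $j=0$ and its mirror image at $j=N$. The two boundary points are indexed by $\sigma\in\{0,N\}$. From now on $b_0$ denotes the vector $b$, and $b_N$ its mirror image. For $d=1$ the scheme is
\begin{equation}\label{scheme}
\begin{split}
u_{tt}&=Du-h^{-2}H^{-1}\sum_\sigma(b_\sigma+\tau e_\sigma)(u_\sigma-g_\sigma)+RF,\\
D&=-h^{-2}H^{-1}\Big(A+\sum_\sigma e_\sigma b_\sigma^T\Big),
\end{split}
\end{equation}
with $u=RU$ and $u_t=RU_t$ at $t=0$. This is the scheme of \cite{WK} with the powers of $h$ written out. For $d>1$, the difference and penalty terms are applied along the grid lines of each direction and added.

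Set
\[
L=A+\sum_\sigma(e_\sigma b_\sigma^T+b_\sigma e_\sigma^T+\tau e_\sigma e_\sigma^T),\qquad M=h^{-2}H^{-1}L,\qquad\cT f=Rf''-DRf,
\]
and let $\bar L=\bar A+e_0b^T+be_0^T+\tau e_0e_0^T$ be the half line version of $L$. A subscript $i$ on $M$, $D$ or an operator derived from them means action in direction $i$. The error $\epsilon=RU-u$ satisfies
\begin{equation}\label{erreq}
\epsilon_{tt}+\bm M\epsilon=\bm\cT U,\qquad\epsilon(0)=\epsilon_t(0)=0,
\end{equation}
where $\bm M=\sum_iM_i$ and $\bm\cT U=\sum_i(R\partial_i^2U-D_iRU)$. The operators $M_i$ commute, and are self-adjoint for $(u,v)=h^dv^*(H\otimes\dots\otimes H)u$. We write $\|\cdot\|$ for the corresponding norm and $\|v\|_q=(h^d\sum|v_j|^q)^{1/q}$, with $\|v\|_\infty=\max|v_j|$. The norms $\|\cdot\|$ and $\|\cdot\|_2$ are uniformly equivalent.

Throughout, $h$ is sufficiently small. The constants in $\lesssim$, $\asymp$ and $\cO$, and the generic constants $c,C>0$, are independent of $h$ and $\tau$.

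\subsection{Stability}
Let $(\Delta v)_j=v_{j+1}-v_j$, and let $\bm1$ be the constant sequence.

\begin{lemma}\label{lem:W}
There are symmetric banded matrices $\bar W,W\ge c$ with $\bar A=\Delta^T\bar W\Delta$ and $A=\Delta^TW\Delta$. The $(j,k)$ entries of their inverses are $\cO(e^{-2c_0|j-k|})$ for some $c_0>0$, and $W\bm1=\bm1$.
\end{lemma}
\begin{proof}
Since $\bar A\bm1=0$, we have $v^T\bar Av=-\sum_{i<j}\bar A_{ij}(v_j-v_i)^2$. Writing $v_j-v_i$ as a sum of differences defines $\bar W$, and $W$ is defined in the same way.

The matrix $\bar W$ differs in finitely many entries from the Toeplitz matrix with symbol $a(\theta)/(2\sin\frac\theta2)^2\ge1$. Its spectrum below $1$ therefore consists of isolated eigenvalues. Every finitely supported sequence is $\Delta v$ with $v$ finitely supported, so $\bar W\ge0$. A null vector in $\ell^2$ would eventually solve a constant coefficient recurrence, and hence decay exponentially. It would then equal $\Delta v$ with $v\in\ell^2$, contradicting (A2). Thus $\bar W\ge c$.

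Choose smooth functions with $\chi_1^2+\chi_2^2=1$ on $[0,1]$, where $\chi_1$ vanishes on $[2/3,1]$ and $\chi_2$ on $[0,1/3]$. Then
\[
y^TWy=\sum_i(\chi_iy)^TW(\chi_iy)+\cO(h)|y|^2\ge c|y|^2 .
\]
The decay of the inverses, which is classical \cite{DMS}, follows from the Neumann series in $I-W/C$ with $C\ge\|W\|$. Finally, (A1) for linear functions gives $\Delta^TW\bm1=e_N-e_0=\Delta^T\bm1$, and $\Delta^T$ is injective.
\end{proof}

Let $\cX$ be the space of sequences with norm $\sup_je^{c_0j}|v_j|$. Then $\bar W^{-1}$ is bounded on $\cX$. Since $b^T\bm1=0$, the vector $b$ is $\Delta^T$ of a finitely supported sequence. Hence there is a unique $z\in\cX$ with
\[
\bar Az=b .
\]
We call $z$ the \emph{boundary mode}. A finite grid version of it appears in Eriksson's inversion formula \cite{E}. Define
\[
\tau_*=b^Tz,\qquad\delta=\tau-\tau_*,\qquad\zeta=z^T\bar Hz,\qquad\gamma_k=\sum_jH_jz_jj^k .
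\]
By the Cauchy--Schwarz inequality, $(b^Tv)^2\le\tau_*v^T\bar Av$, with equality for $v=z$. Thus $\tau_*$ is the limit $1/\alpha_{2p}$ given by the borrowing technique in \cite{WK}.

Multiply the second identity in (A1) by $z^T$. For $f=x$ we get $z_0=-1$, and the remaining polynomials then give $\gamma_k=0$ for $k<p$. The analytic function $\sum_jH_jz_je^{sj}$ of $s$ is not identically zero, so
\[
r=\min\{k:\gamma_k\ne0\}\qquad\text{satisfies}\qquad p\le r<\infty .
\]
We also obtain $\bar Lz=-\delta e_0$.

On the interval, let $z^0$ be $z$ with the entries $j>N/2$ set to zero, and let $z^N$ be its mirror image. With remainders independent of $\tau$,
\begin{equation}\label{Lz}
Az^\sigma=b_\sigma+\cO(e^{-c/h}),\qquad Lz^\sigma=-\delta e_\sigma+\cO(e^{-c/h}).
\end{equation}
We split each grid function as
\begin{equation}\label{split}
v=w-\sum_\sigma v_\sigma z^\sigma,\qquad w_0=w_N=0 .
\end{equation}
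For real $v$, (\ref{Lz}) gives
\[
v^TLv=w^TAw+\delta\sum_\sigma v_\sigma^2+\cO(e^{-c/h})|v|^2 .
\]
Consequently, if
\begin{equation}\label{range}
\tau\ge\tau_*-K_0h^2
\end{equation}
for a fixed $K_0\ge0$, there is a constant $\kappa\ge1$ such that
\[
Q:=M+\kappa\ge1 .
\]
The scheme is then stable on $[0,T]$. Conversely, $(Mz^0,z^0)/\|z^0\|^2=\delta/(\zeta h^2)\,(1+o(1))+o(1)$. If $\delta/h^2\to-\infty$, the smallest eigenvalue of $\bm M$ therefore tends to $-\infty$ and stability fails. So (\ref{range}) is the whole stable range, and we assume it from now on.

\subsection{The convergence rates}
Put
\[
E_h=h^{p+2}+\frac{h^{r+2}}{|\tau-\tau_*|+h^2}.
\]
We call $U$ \emph{generic} if $\sum_i\partial_i^{2p+2}U\not\equiv0$, and neither of its normal derivatives of orders $p+2$ and $r+2$ vanishes identically on $\partial\Omega\times[0,T]$. These conditions are open and dense. An example is $U=e^{x_1+t}$.

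\begin{theorem}\label{main}
Fix an SBP operator of order $2p\ge2$ satisfying (A1) and (A2), and fix $d$, $T$ and $K_0$. There are $h_0$, $k_1$ and $C$ such that, for all smooth $U$, all $h\le h_0$, all $\tau$ satisfying (\ref{range}) and all $2\le q\le\infty$,
\begin{equation}\label{upper}
\max_{0\le t\le T}\|\epsilon(t)\|_q\le C\|U\|_{C^{k_1}}\big(h^{2p}+h^{1/q}E_h\big).
\end{equation}
If $U$ is generic, there are $c_U,h_U>0$ such that, for $h\le h_U$ and the same $\tau$ and $q$,
\begin{equation}\label{lower}
\max_{0\le t\le T}\|\epsilon(t)\|_q\ge c_U\big(h^{2p}+h^{1/q}E_h\big).
\end{equation}
\end{theorem}

The operators in \cite[Theorem 2.1]{WK} have $r=p$. The resulting rates are shown in Table \ref{tab:rates}. For $p\ge3$, the lower bound also shows that no choice of closure or penalty in this class gives a higher L$_2$ rate than $p+5/2$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
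\toprule
penalty & L$_2$ norm & maximum norm\\
\midrule
fixed $\tau>\tau_*$ & $\min(2p,\,p+\frac52)$ & $\min(2p,\,p+2)$\\
$\tau=\tau_*+h^s$, $0\le s\le2$ & $\min(2p,\,p+\frac52-s)$ & $\min(2p,\,p+2-s)$\\
$\tau=\tau_*+\cO(h^2)$ & $p+\frac12$ & $p$\\
\bottomrule
\end{tabular}
\caption{Exact convergence rates for $r=p$, in any dimension.}
\label{tab:rates}
\end{table}

If $r\ge p+2$, then $E_h\asymp h^{p+2}$ and the rates do not depend on $\tau$. This can always be arranged.

\begin{proposition}\label{prop:fix}
Given $\bar H$ and $\bar A$ of an operator satisfying (A1) and (A2), and any integer $r'\ge p$, there is a finitely supported $b$ for which (A1) holds and $r=r'$. For $r'=p+2$, the rates in the first row of Table \ref{tab:rates} hold for every stable penalty, including the limit value.
\end{proposition}
\begin{proof}
Set $z_j=(-1)^{j+1}\binom{r'}{j}H_0/H_j$ and $b=\bar Az$, enlarging $m$ if necessary. Then $z_0=-1$, $\gamma_k=0$ for $k<r'$, and $\gamma_{r'}\neq0$. If $f$ has degree at most $p+1$, then
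\[
b^Tf=z^T\bar Af=-z^T\bar Hf''-z_0f'(0)=f'(0).\qedhere
\]
\end{proof}

For the second order scheme, $r'=2$ already suffices. It gives $b=(-2,\frac72,-2,\frac12,0,\dots)^T$ and $\tau_*=\frac{13}2$, with rate $2$ in all the norms even at $\tau=\tau_*$.

\section{Accuracy analysis by duality}\label{sec:L2}
\subsection{The boundary truncation error}
On the half line, set
\[
\bar\cT f=f''+\bar H^{-1}(\bar Af+e_0b^Tf),\qquad\langle u,v\rangle=\sum_{j<m}H_ju_jv_j .
\]
The first part of the next lemma gives the gain in accuracy. The second part is a form of the order barrier for diagonal norms, which goes back to \cite{KS}.

\begin{lemma}\label{lem:moments}
We have $\langle\bar\cT x^k,x\rangle=0$ for $k\le2p-1$. If $p\ge2$, then $\langle\bar\cT x^{p+2},x^{p-1}\rangle\ne0$.
\end{lemma}
\begin{proof}
Take $f=e^{-\alpha x}$ and $g=e^{-\beta x}$ with $\alpha,\beta>0$. By the symmetry of $\bar A$,
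\[
\sum_{j\ge0}H_j(g\bar\cT f-f\bar\cT g)_j=(\alpha-\beta)Y(\alpha+\beta)+b^Tf-b^Tg,
\]
where $Y(s)=s\sum_jH_je^{-sj}=\sum_nY_ns^n$ extends analytically to $s=0$. For $j\ge m$ we have $(\bar\cT f)_j=(\alpha^2+a(i\alpha))f_j$. By (\ref{symbol}), these rows contribute
\[
(-1)^pc_p\frac{\alpha^{2p+2}-\beta^{2p+2}}{\alpha+\beta}+\text{terms of degree at least }2p+2
\]
to the left side. Put $I_{kl}=\langle\bar\cT x^k,x^l\rangle-\langle\bar\cT x^l,x^k\rangle$. Comparing the coefficients of $\alpha^k\beta^l$, with $k,l\ge1$ and $n=k+l$, we find
\[
(-1)^nI_{kl}=(k-l)(n-1)!\,Y_{n-1}-\begin{cases}0,&n\le2p,\\(-1)^{p+l}k!\,l!\,c_p,&n=2p+1.\end{cases}
\]
By (A1), $I_{kl}=0$ when $k,l\le p+1$. Each $n$ with $3\le n\le2p$ is a sum of two different such indices, so $Y_{n-1}=0$. Hence $I_{k1}=0$ for $2\le k\le 2p-1$, which proves the first claim.

Next, $I_{p+1,p}=0$ gives $(2p)!\,Y_{2p}=(p+1)!\,p!\,c_p$. Therefore
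\[
-I_{p+2,p-1}=\big(3(p+1)!\,p!+(p+2)!\,(p-1)!\big)c_p>0.\qedhere
\]
\end{proof}

\subsection{The steady problem in one dimension}
\begin{lemma}\label{lem:reg}
Let $\|Qv\|=1$, and let $w$ be as in (\ref{split}). Then
\[
(|\delta|+h^2)|v_0|\lesssim h^{3/2},\qquad|w_j-j\,b_0^Tw|\lesssim h^{3/2}\quad(0\le j<m),
\]
and similarly at the right end.
\end{lemma}
\begin{proof}
We have $\|v\|+\|Mv\|\lesssim1$, so the entries of $v$ and $Mv$ are $\cO(h^{-1/2})$. By (\ref{Lz}),
\[
\delta v_0=-h(Mv,z^0)+\cO(e^{-c/h})=\cO(h^{3/2}).
\]
This proves the first estimate.

Put $\psi=W\Delta w$. For $0<j<N$, (\ref{Lz}) gives
\[
\psi_{j-1}-\psi_j=(Aw)_j=(Lv)_j+\cO(e^{-c/h})=\cO(h^{3/2}).
\]
Thus $|\psi_k-\psi_0|\lesssim kh^{3/2}$. By Lemma \ref{lem:W}, $\Delta w-\psi_0\bm1=W^{-1}(\psi-\psi_0\bm1)$, and the first $m$ entries of this vector are $\cO(h^{3/2})$. So $w_j=j\psi_0+\cO(h^{3/2})$ for $j<m$. Then (A1) gives $b_0^Tw=\psi_0+\cO(h^{3/2})$.
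\end{proof}

\begin{lemma}\label{lem:ell}
Let $k_0=\max(2p+3,r+2)$ and $\|f\|_{C^{k_0}[0,1]}\le1$. Then
\[
Q^{-1}\cT f=h^{2p}RV+\rho,\qquad\|V\|_{C^2[0,1]}\lesssim1,\qquad\|\rho\|\lesssim h^{1/2}(h^{2p}+E_h).
\]
\end{lemma}
\begin{proof}
We may assume that $f$ is real. By duality, it suffices to find $V$ such that
\[
|(\cT f-h^{2p}QRV,v)|\lesssim h^{1/2}(h^{2p}+E_h)
\]
for all real $v$ with $\|Qv\|=1$. For such $v$ we have $\|w\|\lesssim1$.

From (\ref{Lz}) and $z_0=-1$,
\begin{equation}\label{Tz}
(\cT f,z^\sigma)=(Rf'',z^\sigma)+\cO(e^{-c/h}).
\end{equation}
This is $\cO(h^{r+1})$ by Taylor expansion and the definition of $r$. Lemma \ref{lem:reg} then gives $(\cT f,v)=(\cT f,w)+\cO(h^{1/2}E_h)$.

Let $\varphi=(-1)^pc_pf^{(2p+2)}$. In the interior rows, $(\cT f)_j=h^{2p}\varphi(x_j)+\cO(h^{2p+1})$. In the rows $j<m$, Taylor expansion with (A1) and Lemma \ref{lem:moments} gives
\[
(\cT f)_j=\cO(h^p),\qquad\sum_{j<m}jH_j(\cT f)_j=h^{2p-2}V_0,\qquad V_0=\cO(1).
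\]
Define $V_N$ in the same way at the right end. Using Lemma \ref{lem:reg} for the boundary rows, we obtain
\begin{equation}\label{Tw}
(\cT f,w)=h^{2p}\Big[(R\varphi,w)+h^{-1}\sum_\sigma V_\sigma b_\sigma^Tw\Big]+\cO(h^{p+5/2}+h^{2p+1/2}).
\end{equation}

Now let $V$ solve $-V''+\kappa V=\varphi$ with $V(0)=V_0$ and $V(1)=V_N$. Then $\|V\|_{C^3}\lesssim1$, so $\|\cT V\|\lesssim h$. Moreover,
\[
QRV=R\varphi+\cT V+h^{-2}H^{-1}\sum_\sigma V_\sigma(b_\sigma+\tau e_\sigma).
\]
We have $b_\sigma^Tv+\tau v_\sigma=b_\sigma^Tw+\delta v_\sigma$, and $\delta v_\sigma=\cO(h^{3/2})$ by Lemma \ref{lem:reg}. Also $(R\varphi,v-w)=\cO(h^{1/2})$. Hence $(QRV,v)$ equals the bracket in (\ref{Tw}) up to $\cO(h^{1/2})$, which completes the proof.
\end{proof}

\subsection{Proof of the upper bound in the L$_2$ norm}\label{sec:red}
Extend $U$ to a periodic function on a larger box in space and time, with comparable $C^{k_1}$ norm, and expand it in a Fourier series. If $k_1$ is large enough, the coefficients are summable against any given polynomial in the frequencies. By linearity, it is therefore enough to treat
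\[
U=e^{i\omega t}f_1(x_1)\cdots f_d(x_d),
\]
with constants that grow polynomially in $|\omega|$ and the norms $\|f_j\|_{C^{k_0}}$. We allow this dependence here and in \S\ref{sec:tensor}.

The forcing in (\ref{erreq}) is a sum of $d$ terms of the same type. We consider the first one, $e^{i\omega t}\cT f_1\otimes Rf_2\otimes\dots\otimes Rf_d$. Let $B=Q^{1/2}$ and, for $0\le t\le T$,
\[
\Phi(\lambda)=\int_0^t\frac{\sin((t-s)\sqrt\lambda)}{\sqrt\lambda}e^{i\omega s}\,ds,\qquad\Psi(\xi)=\xi_1^2\,\Phi(\xi_1^2+\dots+\xi_d^2-d\kappa).
\]
By Duhamel's formula and Lemma \ref{lem:ell} for $f_1$, this term contributes $h^{2p}\epsilon^V+\epsilon^\rho$ to $\epsilon(t)$, where
\begin{equation}\label{parts}
\begin{split}
\epsilon^V&=\Psi(B_1,\dots,B_d)(RV\otimes Rf_2\otimes\dots\otimes Rf_d),\\
\epsilon^\rho&=\Psi(B_1,\dots,B_d)(\rho\otimes Rf_2\otimes\dots\otimes Rf_d).
\end{split}
\end{equation}
Two integrations by parts give $\lambda\Phi(\lambda)=e^{i\omega t}-\cos(t\sqrt\lambda)+\cO(\lambda^{-1/2})$ for $\lambda\ge1$. Hence $\Psi$ is bounded on $\mathbb R^d$, and
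\begin{equation}\label{Psi}
\Psi(\xi)=\frac{\xi_1^2}{|\xi|^2}\big(e^{i\omega t}-\cos(t|\xi|)\big)+\cO(|\xi|^{-1}),\qquad\xi\in\mathbb R^d,\quad|\xi|\ge1 .
\end{equation}
The spectral theorem now gives
\begin{equation}\label{L2parts}
\|\epsilon^V\|\lesssim1,\qquad\|\epsilon^\rho\|\lesssim\|\rho\|\lesssim h^{1/2}(h^{2p}+E_h).
\end{equation}
This proves (\ref{upper}) for $q=2$.

\section{Normal mode analysis for the maximum norm}\label{sec:max}
The inverse inequality applied to (\ref{L2parts}) loses a factor $h^{-d/2}$. We show that no loss is needed for $\epsilon^V$, and only $h^{-1/2}$ for $\epsilon^\rho$.

\subsection{Normal modes on the half line}
Let $s^\theta=(\sin\theta j)_{j\ge0}$ and $c^\theta=(\cos\theta j)_{j\ge0}$. A wave of frequency $\theta$ resonates with the boundary mode when $\zeta\theta^2$ is close to $\delta$. Outside a narrow window around this frequency, a sine wave needs only a small correction.

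\begin{lemma}\label{lem:mode}
There is $\theta_0>0$, independent of $\tau$, with the following property. If $0<\theta\le\theta_0$ and $|\delta-\zeta\theta^2|\ge\theta^3$, there are $\alpha\in\mathbb R$ and $y\in\cX$ such that
\[
(\bar L-a(\theta)\bar H)(s^\theta+\alpha c^\theta+y)=0,
\]
\[
|\alpha|\lesssim\theta^2,\qquad\|y\|_\cX\lesssim\vartheta(\theta):=\theta^3+\frac{\theta^3}{|\delta-\zeta\theta^2|}\lesssim1 .
\]
\end{lemma}
\begin{proof}
Let $\bar L_1$ be $\bar L$ with $\delta=1$, and put $P_\theta=\bar L_1-a(\theta)\bar H$. We first show that $P_0$ maps $\mathbb R\bm1+\cX$ bijectively onto $\cX$. Write $v=w-v_0z$ with $w_0=0$. Then
\[
P_0v=\Delta^T\bar W\Delta w+e_0(b^Tw+v_0).
\]
Given $P_0v\in\cX$, the rows $j\ge1$ determine $\bar W\Delta w\in\cX$ by summation from infinity. This determines $w$, and row $0$ then determines $v_0$. All these operations are bounded.

The vector $P_\theta c^\theta$ is supported in $j<m$. Therefore the map $(\alpha,y)\mapsto P_\theta(\alpha c^\theta+y)$, from $\mathbb R\times\cX$ to $\cX$, differs by $\cO(\theta^2)$ from its value at $\theta=0$. It is uniformly invertible for small $\theta$.

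Since $s^\theta_0=0$, the vector $(\bar L-a(\theta)\bar H)s^\theta=P_\theta s^\theta$ is independent of $\tau$. It is supported in $j<m$, and by (A1) it is $\cO(\theta^3)$. Solve
\[
P_\theta Y=-P_\theta s^\theta,\qquad P_\theta Z=-e_0
\]
for $Y$ and $Z$ of the form $\alpha c^\theta+y$. The pair $(\alpha,y)$ is $\cO(\theta^3)$ for $Y$, and $(0,z)+\cO(\theta^2)$ for $Z$. Multiplying the equation for $Z$ by $z^T$ and using $\bar L_1z=-e_0$, we get
\[
Z_0=-1-\eta,\qquad\eta=a(\theta)z^T\bar HZ=\zeta\theta^2+\cO(\theta^4).
\]
Since $\bar L=\bar L_1+(\delta-1)e_0e_0^T$, for a scalar $\beta$ we have
\[
(\bar L-a(\theta)\bar H)(s^\theta+Y+\beta Z)=\Big[(\delta-1)Y_0-\beta(1+\eta)\Big(\delta-\frac\eta{1+\eta}\Big)\Big]e_0 .
\]
For small $\theta_0$, our hypothesis implies $|\delta-\eta/(1+\eta)|\ge\frac12|\delta-\zeta\theta^2|$. Also $|\delta-1|\lesssim1+|\delta-\zeta\theta^2|$. So the bracket vanishes for some $\beta$ with $|\beta|\lesssim\vartheta(\theta)$, and $Y+\beta Z$ is the required correction.
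\end{proof}

We fix $\theta_0\le\min(1,\zeta/2)$ small enough for Lemma \ref{lem:mode} and for the elementary bounds (\ref{lambda}) in the appendix. Set
\[
n_0=\lfloor\theta_0/(\pi h)\rfloor,\qquad\theta_n=\pi nh,\qquad\lambda(n)=h^{-2}a(\theta_n),\qquad\beta_n=(\lambda(n)+\kappa)^{1/2}.
\]
For $1\le n\le n_0$ we have $\beta_n\asymp n$. Let $s_n=R\sin(\pi nx)$ and $c_n=R\cos(\pi nx)$. Each of these two families is orthogonal for the trapezoidal rule.

\subsection{Comparison with a sine expansion}
Let $\mathfrak B$ be the space of even entire functions $G$ of exponential type at most $T$ that are bounded on $\mathbb R$, with $\|G\|_{\mathfrak B}=\sup_{\mathbb R}|G|$. We use two classical facts \cite{Bo}. The first is Bernstein's inequality, $\sup_{\mathbb R}|G'|\le T\|G\|_{\mathfrak B}$. The second is the sampling formula: if $\Gamma$ is entire of exponential type at most $T$ and square integrable on $\mathbb R$, then
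\begin{equation}\label{sampling}
\Gamma(\xi)=\sum_{k\in\mathbb Z}\Gamma(k\pi/T)S_k(\xi),\qquad S_k(\xi)=\frac{\sin(T\xi-k\pi)}{T\xi-k\pi}.
\end{equation}
Here $\sum_kS_k(\xi)^2=1$ for real $\xi$.

\begin{lemma}\label{lem:transfer}
Let $G\in\mathfrak B$, $f\in C^2[0,1]$ and $\hat f_n=2\int_0^1f(x)\sin(\pi nx)\,dx$. Then
\[
\Big\|G(B)Rf-\sum_{n\le n_0}\hat f_nG(\beta_n)s_n\Big\|\lesssim h^{1/2}\|G\|_{\mathfrak B}\|f\|_{C^2}.
\]
\end{lemma}
\begin{proof}
Normalize both norms on the right to $1$. Integration by parts gives
\begin{equation}\label{fn}
\hat f_n=\frac2{\pi n}\big(f(0)-(-1)^nf(1)\big)+\cO(n^{-2}).
\end{equation}
By summation by parts, the tail $n>n_0$ of the sine series is $\cO(h/\min(x,1-x))$ for $0<x<1$. Thus $\|Rf-\sum_{n\le n_0}\hat f_ns_n\|\lesssim h^{1/2}$, and it remains to estimate
\begin{equation}\label{diff}
\sum_{n\le n_0}\hat f_n\big(G(B)-G(\beta_n)\big)s_n .
\end{equation}
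The function $\Gamma_n(\xi)=(G(\xi)-G(\beta_n))/(\xi^2-\beta_n^2)$ is entire, because $G$ is even. It satisfies
\[
G(B)-G(\beta_n)=\Gamma_n(B)(M-\lambda(n)),
\]
and Bernstein's inequality gives
\begin{equation}\label{Gamma}
|\Gamma_n(\xi)|\lesssim\frac1{n\,(1+||\xi|-\beta_n|)},\qquad\xi\in\mathbb R .
\end{equation}
We divide the indices in (\ref{diff}) into three groups.

\emph{Low frequencies, $n\le h^{-1/2}$.} The vector $(M-\lambda(n))s_n$ is supported in the boundary rows, and its entries are $\cO(h^{-2}\theta_n^3)$. Its norm is thus $\cO(h^{3/2}n^3)$. By (\ref{fn}) and (\ref{Gamma}), this group contributes at most
\[
C\sum_{n\le h^{-1/2}}h^{3/2}n\lesssim h^{1/2}.
\]

\emph{Resonant frequencies, $n>h^{-1/2}$ and $|\delta-\zeta\theta_n^2|<\theta_n^3$.} If this group is not empty, then $\theta_n^2\asymp\delta\gtrsim h$ on it, and any two of its $\theta_n$ differ by $\cO(\delta)$. It therefore has $\cO(\delta/h)$ members, each with $n^2\asymp\delta/h^2$. So $\sum|\hat f_n|^2\lesssim h$ over the group. By orthogonality, both $G(B)\sum\hat f_ns_n$ and $\sum\hat f_nG(\beta_n)s_n$ have norm $\cO(h^{1/2})$.

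\emph{The remaining frequencies.} All sums over $n$ below are over this group. Let $\alpha_n,y_n$ be given by Lemma \ref{lem:mode} for $\theta=\theta_n$. Let $\chi$ be a smooth cutoff that equals $1$ on $[0,1/4]$ and $0$ on $[1/3,1]$, and let $J$ be the reflection $j\mapsto N-j$. Put
\[
\psi_n=s_n+\big(I+(-1)^{n+1}J\big)\chi(\alpha_nc_n+y_n).
\]
Since $Js_n=(-1)^{n+1}s_n$ and $JM=MJ$, the boundary residuals cancel at both ends. What remains is
\[
\varrho_n:=(M-\lambda(n))\psi_n=\big(I+(-1)^{n+1}J\big)[M,\chi](\alpha_nc_n+y_n).
\]
The commutator involves only the interior stencil, and $\|[M,\chi]v\|\lesssim\|v\|+h^{-1}\|\Delta v\|$. The terms $[M,\chi]y_n$ are exponentially small in $1/h$. The orthogonality of the $c_n$, and of their differences, therefore gives
\begin{equation}\label{orth}
\Big\|\sum_n\eta_n\varrho_n\Big\|^2\lesssim\sum_nn^2\theta_n^4|\eta_n|^2
\end{equation}
for arbitrary coefficients $\eta_n$.

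By (\ref{sampling}),
\[
\sum_n\hat f_n\big(G(B)-G(\beta_n)\big)\psi_n=\sum_kS_k(B)v^k,\qquad v^k=\sum_n\hat f_n\Gamma_n(k\pi/T)\varrho_n .
\]
Apply the Cauchy--Schwarz inequality in an eigenbasis of $B$, and then (\ref{orth}) and (\ref{Gamma}). The squared norm of this vector is at most
\[
\sum_k\|v^k\|^2\lesssim\sum_nn^2\theta_n^4|\hat f_n|^2\sum_k|\Gamma_n(k\pi/T)|^2\lesssim\sum_n\frac{\theta_n^4}{n^2}\lesssim h .
\]

Finally we replace $\psi_n$ by $s_n$. If $|\eta_n|\lesssim1/n$, then
\[
\Big\|\sum_n\eta_n(\psi_n-s_n)\Big\|\lesssim\Big(\sum_n\frac{\theta_n^4}{n^2}\Big)^{1/2}+h^{1/2}\sum_n\frac{\vartheta(\theta_n)}n\lesssim h^{1/2}.
\]
Indeed, $\vartheta(\theta_n)\lesssim\theta_n$ unless $\frac23\delta<\zeta\theta_n^2<2\delta$. In that range $\vartheta\lesssim1$ and $\sum1/n\lesssim1$. Taking $\eta_n=\hat f_n$ and $\eta_n=\hat f_nG(\beta_n)$ completes the proof.
\end{proof}

The next estimate involves only the interior stencil. It is proved in the appendix.

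\begin{lemma}\label{lem:osc}
Let $1\le k\le d$, $\mu\ge1$, $0\le t\le T$ and $y\in[0,1]^k$. Write $\nu(\bm n)^2=\mu+\sum_{j=1}^k\lambda(n_j)$. For each of the two choices $\Xi=\mu$ and $\Xi=\lambda(n_1)$,
\[
\Big|\sum_{1\le n_1,\dots,n_k\le n_0}\frac{\Xi}{\nu(\bm n)^2}\cos(t\nu(\bm n))\prod_{j=1}^k\frac{\sin(\pi n_jy_j)}{n_j}\Big|\lesssim1,
\]
uniformly in $\mu$, $t$, $y$ and $h$.
\end{lemma}

\subsection{Proof of the upper bound for $2<q\le\infty$}\label{sec:tensor}
Fix a grid point $(x_1,\dots,x_d)$. For a one dimensional grid function $v$, the map $G\mapsto(G(B)v)(x_j)$ is a finite linear combination of values of $G$ at real points. The value of $\epsilon^V$ or $\epsilon^\rho$ at our grid point is obtained by applying $d$ such functionals to $\Psi$, one in each variable.

For $v=\rho$, the functional has norm $\cO(h^{-1/2}\|\rho\|)$ on $\mathfrak B$, by the one dimensional inverse inequality. For $v=Rf$, the same inequality together with Lemma \ref{lem:transfer} and (\ref{fn}) shows that it equals
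\[
\frac2\pi\big(f(0)\mathcal S_{x_j}+f(1)\mathcal S_{1-x_j}\big)+\ell,\qquad\mathcal S_y(G)=\sum_{n\le n_0}G(\beta_n)\frac{\sin(\pi ny)}n .
\]
Here $\ell$ is again a finite combination of real point values, and its norm on $\mathfrak B$ is $\cO(\|f\|_{C^2})$.

Expand the product of the $d$ functionals. In each term, functionals $\mathcal S_{y_j}$ act on the variables in some set $\mathcal I$, and bounded functionals act on the others. The function $\Psi$ belongs to $\mathfrak B$ in each variable when the other variables are real. This property is preserved by finite combinations of real point values. We may thus estimate the bounded functionals one at a time, and it suffices to prove
\begin{equation}\label{goal}
\Big|\Big(\bigotimes_{j\in\mathcal I}\mathcal S_{y_j}\Big)\Psi\Big|\lesssim1\qquad\text{for all real }\xi_j,\ j\notin\mathcal I .
\end{equation}

For $\mathcal I=\emptyset$ this is the boundedness of $\Psi$. Otherwise, at the points where $\Psi$ is evaluated,
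\[
|\xi|^2=\mu+\sum_{j\in\mathcal I}\lambda(n_j),\qquad\mu=|\mathcal I|\kappa+\sum_{j\notin\mathcal I}\xi_j^2\ge1 .
\]
The remainder in (\ref{Psi}) is $\cO(\prod_{j\in\mathcal I}n_j^{-1/d})$, so its contribution is bounded by an absolutely convergent sum. In the main term, the numerator $\xi_1^2$ is a constant in $[0,\mu]$ if $1\notin\mathcal I$. If $1\in\mathcal I$, it equals $\kappa+\lambda(n_1)$, where $\kappa\le\mu$. Lemma \ref{lem:osc}, at the times $t$ and $0$, gives (\ref{goal}) in both cases.

We have proved $\|\epsilon^V\|_\infty\lesssim1$ and $\|\epsilon^\rho\|_\infty\lesssim h^{-1/2}\|\rho\|$. H\"older's inequality and (\ref{L2parts}) give
\[
\|\epsilon^V\|_q\lesssim1,\qquad\|\epsilon^\rho\|_q\lesssim h^{1/q-1/2}\|\rho\|\lesssim h^{1/q}(h^{2p}+E_h).
\]
This proves (\ref{upper}).\qed

\section{Proof of the lower bound}\label{sec:lower}
In this section the constants may depend on $U$. Let $1/q+1/q'=1$ and $\mathcal E=\max_t\|\epsilon(t)\|_q$. If $\bm v(t)$ is a smooth grid function with compact support in $(0,T)$, then (\ref{erreq}) gives
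\begin{equation}\label{test}
\Big|\int_0^T(\bm\cT U,\bm v)\,dt\Big|\lesssim\mathcal E\,\max_t\|\bm v_{tt}+\bm M\bm v\|_{q'}.
\end{equation}
We use one test function for each of the three terms in (\ref{lower}).

\emph{The interior term.} Take $\bm v=R\eta$, where $\eta$ is smooth, supported in the interior of $\Omega\times[0,T]$, and not orthogonal to $\sum_i\partial_i^{2p+2}U$. The left side of (\ref{test}) is $\asymp h^{2p}$, and the norm on the right is bounded. Hence $\mathcal E\gtrsim h^{2p}$.

For each of the other two terms, we may assume by symmetry that the relevant normal derivative does not vanish identically on the face $x_1=0$. Choose a smooth $\eta(x_2,\dots,x_d,t)$, compactly supported in $(0,1)^{d-1}\times(0,T)$, that is not orthogonal to this derivative. For $\bm v=v\otimes R\eta$, the norm on the right of (\ref{test}) is $\cO(\|v\|_{q'}+\|Mv\|_{q'})$. On the support of $\eta$, the truncation errors in the directions $2,\dots,d$ are restrictions of smooth functions of $x_1$. These functions and their derivatives are $\cO(h^{2p})$.

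\emph{The boundary term.} For $p=1$, the term $h^{p+2+1/q}$ is smaller than $h^{2p}$. For $p\ge2$, Lemma \ref{lem:moments} gives an index $1\le j<m$ with $(\bar\cT x^{p+2})_j\ne0$. Take $v=e_j$, and choose $\eta$ for the derivative of order $p+2$. Since $v_0=0$, the vector $Mv$ is independent of $\tau$, and $\|Mv\|_{q'}\lesssim h^{1/q'-2}$. The first direction contributes $\asymp h^{p+1}$ to the left side of (\ref{test}), and the other directions contribute $\cO(h^{2p+1})$. Hence $\mathcal E\gtrsim h^{p+2+1/q}$.

\emph{The boundary mode.} Take $v=z^0$, and choose $\eta$ for the derivative of order $r+2$. By (\ref{Lz}),
\[
\|v\|_{q'}+\|Mv\|_{q'}\lesssim h^{1/q'-2}(|\delta|+h^2).
\]
By (\ref{Tz}),
\[
(\cT f,z^0)=h^{r+1}\frac{\gamma_r}{r!}f^{(r+2)}(0)+\cO(h^{r+2}).
\]
So the first direction contributes $\asymp h^{r+1}$. The other directions contribute $\cO(h^{2p+r+1})$, because the moments of $z$ below order $r$ vanish. Hence
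\[
\mathcal E\gtrsim\frac{h^{r+2+1/q}}{|\delta|+h^2}.
\]
This proves (\ref{lower}) and completes the proof of Theorem \ref{main}.\qed

\section{The half line and variable wave speed}\label{sec:ext}
We first return to the exact setting of \cite[Theorem 2.1]{WK}.

\begin{corollary}
Theorem \ref{main} holds for the scheme on the half line $x\ge0$, for smooth solutions that vanish for $x\ge x_*$. The constants then also depend on $x_*$.
\end{corollary}
\begin{proof}
The proofs of stability and of the lower bound carry over unchanged. In particular, $\|\epsilon\|\lesssim1$ when $\|U\|_{C^{k_1}}\le1$.

Let $\epsilon'$ be the grid function on $h\mathbb Z$ that equals $\epsilon$ for $x\ge1$ and is zero elsewhere. It solves $\epsilon'_{tt}+M_\infty\epsilon'=g'$ with zero initial data, where $M_\infty$ is the central stencil. The forcing $g'$ is supported in $[0,x_*+2]$, and $\|g'\|\lesssim h^{-2}$.

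We have $\|M_\infty\|\le C_0^2h^{-2}$, and $M_\infty^k$ moves supports by at most $kph$. Put $l=eC_0Tp$, and expand $\sin(t\sqrt{M_\infty})/\sqrt{M_\infty}$ in powers of $M_\infty$. Only the terms with $k\ge l/(ph)$ reach the set $x\ge x_*+2+l$. Their norms are at most
\[
T\Big(\frac{eC_0T}{2kh}\Big)^{2k}\le T4^{-k}.
\]
So $\epsilon$ has norm $\cO(e^{-c/h})$ on this set.

Choose a grid point $x^*\in[x_*+l+3,x_*+l+4]$, and cut off $\epsilon$ at $x^*-\frac12$. The result solves the error equation of the scheme on $[0,x^*]$, up to a forcing $\cO(e^{-c/h})$. Dividing $x$ and $t$ by $x^*$ leaves $\tau$ unchanged, and (\ref{upper}) applies.
\end{proof}

\begin{corollary}
Replace $U_{tt}$ in (\ref{wave}) by $c(x)^{-2}U_{tt}$, where $c$ is continuous and positive on $\Omega$, and change the scheme accordingly. For smooth $U$, (\ref{upper}) and (\ref{lower}) remain true for $q=2$.
\end{corollary}
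\begin{proof}
Let $\bm\rho(t)=(\bm M+d\kappa)^{-1}\bm\cT U(t)$. We have $\|(\bm M+d\kappa)^{-1}Q_i\|\le1$. Lemma \ref{lem:ell} and the Fourier expansion in \S\ref{sec:red} then show that $\bm\rho$, $\bm\rho_t$ and $\bm\rho_{tt}$ have norm $\cO(h^{2p}+h^{1/2}E_h)$. The difference $\phi=\epsilon-\bm\rho$ solves
\[
c^{-2}\phi_{tt}+\bm M\phi=d\kappa\bm\rho-c^{-2}\bm\rho_{tt},
\]
with initial data of the same size. The operator $c^2\bm M$ is self-adjoint and uniformly bounded below for the inner product $(c^{-2}\cdot,\cdot)$. Duhamel's formula therefore gives the upper bound. For the lower bound, replace $\bm v_{tt}$ by $c^{-2}\bm v_{tt}$ in (\ref{test}).
\end{proof}

\section{Comparison with numerical experiments}\label{sec:num}
We now specialize to the operators of order $2,4,6$ used in \cite{WK}. No new simulations are reported.

These operators satisfy (A1), and $\bar A\ge\alpha_{2p}bb^T$ with $\alpha_{2p}>0$. To check (A2), suppose that $v\in\ell^2$ and $v^T\bar Av=0$. Then $\bar Av=0$ and $b^Tv=0$. The sequence $v$ decays exponentially, and $v_0=-x^T\bar Av=0$ by (A1). Thus $\bar Lv=0$ for every $\tau$. It is shown in \cite[\S2.3]{WK} that the boundary system at zero frequency is nonsingular for $\tau>\tau_*$, so $v=0$.

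The boundary mode is the null vector of that system at $\tau=\tau_*$. For $2p=2$, it is $z=(-1,\frac12,0,\dots)^T$. For $2p=4$,
\[
z_2=-\frac{17}{37+8\sqrt3},\qquad z_1=\frac12\Big(\frac{85}{59}+z_2\Big),\qquad z_j=(7-4\sqrt3)^{j-2}z_2\quad(j\ge2).
\]
For $2p=6$, the decimal coefficients in \cite[Appendix 1]{WK} give
\[
z\approx(-1,\ 0.5241,\ -0.4956,\ -0.2252,\ 0.1724,\ 0.0199,\ 0.0005,\dots)^T .
\]
The moments $\gamma_p$ are listed in Table \ref{tab:num}. They are nonzero, so $r=p$ in all three cases. For $2p=6$ this is a numerical evaluation, and Theorem \ref{main} does not depend on it.

Let $d=1$ and $\tau=\tau_*$. By (\ref{erreq}), (\ref{Lz}) and (\ref{Tz}), the orthogonal projection of $\epsilon(t)$ on $z^0$ is
\begin{equation}\label{pred}
\Big(\frac{\gamma_ph^p}{p!\,\zeta}\int_0^t(t-s)\,\partial_x^{p+2}U(0,s)\,ds+\cO(h^{p+1})\Big)z^0 ,
\end{equation}
and similarly for $z^N$. The Dirichlet experiment in \cite{WK} uses $U=\cos(10\pi x+1)\cos(10\pi t+2)$ and the final time $2$. Table \ref{tab:num} compares the L$_2$ norm of the two leading terms (\ref{pred}) with the error reported there for $h=1/800$. The two boundary modes account for essentially all of it.

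\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$2p$ & $\gamma_p$ & $\zeta$ & $\sum_jz_j^2$ & from (\ref{pred}) & reported in \cite{WK}\\
\midrule
2 & $0.5$ & $0.75$ & $1.25$ & $7.04\cdot10^{-2}$ & $7.04\cdot10^{-2}$\\
4 & $-0.769$ & $0.831$ & $1.418$ & $1.31\cdot10^{-3}$ & $1.31\cdot10^{-3}$\\
6 & $3.33$ & $0.942$ & $1.601$ & $1.09\cdot10^{-4}$ & $1.08\cdot10^{-4}$\\
\bottomrule
\end{tabular}
\caption{Boundary mode constants, and the L$_2$ error at $\tau=\tau_*$.}
\label{tab:num}
\end{table}

The maximum norm rates observed in \cite{WK} are close to $1,2,3$ at the limit, and close to $2,4,5$ above it. These are the values in Table \ref{tab:rates}.

\section{Conclusion}\label{sec:concl}
The error of the SBP--SAT scheme for the Dirichlet problem consists of an interior part of size $h^{2p}$, a boundary part of height $h^{p+2}$, and a boundary mode of height $h^{r+2}/(|\tau-\tau_*|+h^2)$. We have shown that these three terms determine its size in every L$_q$ norm with $2\le q\le\infty$, for every order, dimension and stable penalty. The two cases found by Wang and Kreiss are the ends of a continuous transition. The loss at the stability limit depends on the boundary derivative stencil, and can be removed without changing the norm $H$ or the matrix $A$.

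The results concern smooth solutions and the semi--discrete scheme. For variable wave speed we have proved only the L$_2$ statement.

\appendix
\section{Proof of Lemma \ref{lem:osc}}
Regard $\lambda(u)=h^{-2}a(\pi hu)$ as a function of a real variable, and put
\[
\Theta=\frac{(\lambda')^2-2\lambda\lambda''}{2\lambda''}.
\]
By (\ref{symbol}), $(a')^2-2aa''=4p(2p+1)c_p\theta^{2p+2}(1+\cO(\theta^2))$. So if $\theta_0$ is small, then for $0<u\le n_0$,
\begin{equation}\label{lambda}
\begin{gathered}
\lambda\asymp u^2,\qquad\lambda'\asymp u,\qquad\lambda''\asymp1,\qquad|\sqrt\lambda-\pi u|\lesssim u(hu)^{2p},\\
\Theta\asymp u^2(hu)^{2p},\qquad u\Theta'\ge\Theta .
\end{gathered}
\end{equation}
All summation indices below lie in $[1,n_0]$.

We use van der Corput's estimate \cite[Ch.~1, Theorem 2.7]{KN}: if $f''\ge\varrho>0$ or $f''\le-\varrho<0$ on an interval $[n_1,n_2]$ with integer end points, then
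\[
\Big|\sum_{n=n_1}^{n_2}e^{2\pi if(n)}\Big|\le\big(|f'(n_2)-f'(n_1)|+2\big)\big(4\varrho^{-1/2}+3\big).
\]

\paragraph{Step 1: one dyadic block.}
Let $\nu,K\ge1$ and $\alpha\in\mathbb R$, and let $I\subset[K,2K)$ be an interval. We claim that
\begin{equation}\label{vdc}
\Big|\sum_{n\in I}e^{i\alpha n+it\sqrt{\nu^2+\lambda(n)}}\Big|\lesssim K\min(1,P^{-1/3}),\qquad P=\frac{tK^2(\nu^2+K^2(hK)^{2p})}{(\nu+K)^3}.
\end{equation}
We may assume $P\ge1$. Note that $P\lesssim K$. The phase $\phi=t\sqrt{\nu^2+\lambda}$ has a bounded derivative, and
\[
\phi''=\frac{t\lambda''(\nu^2-\Theta)}{2(\nu^2+\lambda)^{3/2}}.
\]
Put $\eta=P^{-1/3}$. Since $u\Theta'\ge\Theta$, the points of $I$ with $|\log(\Theta/\nu^2)|\le\eta$ form an interval of length $\cO(\eta K)$. On each of the at most two remaining intervals, $\phi''$ has a fixed sign and $|\phi''|\gtrsim\eta P/K^2$. The sum is therefore $\cO(1+\eta K+K(\eta P)^{-1/2})$, which proves (\ref{vdc}).

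\paragraph{Step 2: one variable.}
Let $\nu_n^2=\mu+\lambda(n)$. We claim that, for every interval $I$,
\begin{equation}\label{oned}
\Big|\sum_{n\in I}\frac{\lambda(n)}{\nu_n^2}\cos(t\nu_n)\frac{\sin(\pi ny)}n\Big|\lesssim1 .
\end{equation}
The terms with $n^2\le\mu$ are $\cO(n/\mu)$, and their sum is bounded. For $n^2>\mu$, set
\[
P(n)=t\mu/n+tn(hn)^{2p}.
\]
This function is convex, so the indices with $P(n)\le1$ form an interval. On it,
\[
\frac{\lambda(n)}{\nu_n^2}\cos(t\nu_n)=\cos(\pi nt)+\cO\big(P(n)+\mu/n^2\big).
\]
The remainder has a bounded sum against $1/n$, because $n\ge t\mu$, $tn(hn)^{2p}\le1$ and $n^2>\mu$ there. The main term is bounded, since the partial sums of $\sum\sin(n\alpha)/n$ are bounded uniformly in $\alpha$.

The other indices form at most two intervals. Cut them into pieces contained in $[K,2K)$, where $K$ is a power of two. On each piece $P(K)\gtrsim1$, and the parameter in (\ref{vdc}) with $\nu^2=\mu$ is $\asymp P(K)$. The supremum and the variation of $\lambda(n)/(n\nu_n^2)$ are $\cO(1/K)$. By summation by parts, the piece contributes $\cO(P(K)^{-1/3})$. Each of the two terms in $P(K)$ is a geometric sequence in $\log_2K$. Hence the sum of $P(K)^{-1/3}$ over $P(K)\gtrsim1$ is bounded, and (\ref{oned}) follows.

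\paragraph{Step 3: a dyadic box.}
Consider $l\ge1$ variables. We may assume that all $y_j>0$. Let $\bm K=(K_1,\dots,K_l)$ consist of powers of two, and let $K=\max_jK_j$. For a function $\mathcal A$ on the box $\prod_j[K_j,2K_j)$, put
\[
\Sigma_{\bm K}[\mathcal A]=\sum_{\bm n\text{ in the box}}\mathcal A(\bm n)\prod_j\frac{\sin(\pi n_jy_j)}{n_j},\qquad Y_{\bm K}=\min_j\min\Big(K_jy_j,\frac1{K_jy_j}\Big).
\]
In any one variable we may use $|\sin(\pi ny)|\le\pi ny$. Alternatively we may sum by parts, since the partial sums of $\sum\sin(\pi ny)$ are $\cO(1/y)$. This gives
\begin{equation}\label{abel}
|\Sigma_{\bm K}[\mathcal A]|\lesssim Y_{\bm K}\max_j\sup\big(|\mathcal A|+K_j|\partial_j\mathcal A|\big).
\end{equation}
Moreover, uniformly in $y$,
\begin{equation}\label{Ysum}
\sum_{\bm K}Y_{\bm K}^{1/8}\le\prod_j\sum_{K_j}\min\Big(K_jy_j,\frac1{K_jy_j}\Big)^{1/(8l)}\lesssim1 .
\end{equation}

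For $\nu\ge1$, define
\[
\mathcal A_\nu=\frac{\nu^2}{\nu^2+S}\,e^{it(\sqrt{\nu^2+S}-\nu)},\qquad S=\sum_j\lambda(n_j),\qquad\Lambda=\Lambda_{\bm K}(\nu)=\frac{K^2}{\nu^2}+\frac{tK^2}\nu .
\]
We claim that
\begin{equation}\label{box}
\big|\Sigma_{\bm K}[\mathcal A_\nu]-\bm1_{\{\Lambda\le1\}}\Sigma_{\bm K}[1]\big|\lesssim\min(\Lambda,\Lambda^{-1})^{1/6}\,Y_{\bm K}^{1/8}.
\end{equation}
On the box, $|\mathcal A_\nu-1|+K_j|\partial_j\mathcal A_\nu|\lesssim\Lambda$. For $\Lambda\le1$, the claim follows from (\ref{abel}) applied to $\mathcal A_\nu-1$.

For $\Lambda>1$, (\ref{abel}) gives $|\Sigma_{\bm K}[\mathcal A_\nu]|\lesssim\Lambda Y_{\bm K}$. To get a second bound, sum first in a variable with $K_j=K$, keeping the others fixed. Apply (\ref{vdc}) with $\nu^2$ replaced by $\nu^2+\sum_{i\ne j}\lambda(n_i)$. With $\varsigma=\nu/(\nu+K)$, its parameter satisfies $P\gtrsim\varsigma^3tK^2/\nu$. The amplitude $\nu^2/((\nu^2+S)n_j)$ is decreasing in $n_j$, and is $\cO(\varsigma^2/K)$. Summation by parts yields
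\[
|\Sigma_{\bm K}[\mathcal A_\nu]|\lesssim\min\big(\varsigma^2,\ \varsigma\,(tK^2/\nu)^{-1/3}\big)\lesssim\Lambda^{-1/3}.
\]
The geometric mean of the two bounds, with weights $1/8$ and $7/8$, is $\Lambda^{-1/6}Y_{\bm K}^{1/8}$. This proves (\ref{box}).

\paragraph{Step 4: summation.}
For $\Xi=\mu$, take $l=k$ and $\nu=\sqrt\mu$. The sum in the lemma is
\[
\operatorname{Re}\Big(e^{it\nu}\sum_{\bm K}\Sigma_{\bm K}[\mathcal A_\nu]\Big).
\]
It is bounded by (\ref{abel}), (\ref{Ysum}) and (\ref{box}).

For $\Xi=\lambda(n_1)$, the case $k=1$ is (\ref{oned}). If $k>1$, apply Step 3 to the variables $n_2,\dots,n_k$, and write $n=n_1$. The sum is
\[
\sum_{\bm K}\sum_n\frac{\lambda(n)}{\nu_n^2}\,\frac{\sin(\pi ny_1)}n\,\operatorname{Re}\big(e^{it\nu_n}\Sigma_{\bm K}[\mathcal A_{\nu_n}]\big).
\]
Fix $\bm K$ and insert (\ref{box}). The indices with $\Lambda_{\bm K}(\nu_n)\le1$ form an interval. By (\ref{oned}) and (\ref{abel}), the main term therefore contributes $\cO(Y_{\bm K})$. The remainder contributes at most
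\[
CY_{\bm K}^{1/8}\sum_n\frac n{\nu_n^2}\min\big(\Lambda_{\bm K}(\nu_n),\Lambda_{\bm K}(\nu_n)^{-1}\big)^{1/6}.
\]
Group the indices according to $2^i\le\nu_n<2^{i+1}$. In each group $\sum n/\nu_n^2\lesssim1$, because $n\lesssim\nu_n$. Since
\[
\tfrac14\Lambda_{\bm K}(\nu)\le\Lambda_{\bm K}(2\nu)\le\tfrac12\Lambda_{\bm K}(\nu),
\]
the sum over the groups is bounded by two geometric series. Each $\bm K$ thus contributes $\cO(Y_{\bm K}^{1/8})$, and (\ref{Ysum}) completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{AP} A.~B. Aleksandrov and V.~V. Peller, Operator Lipschitz functions, Russian Math. Surveys 71 (2016); arXiv:1611.01593.
\bibitem{AK} D. Appel\"o and G. Kreiss, Application of a perfectly matched layer to the nonlinear wave equation, Wave Motion 44 (2007), 531--548.
\bibitem{Ba} G.~A. Baker, Error estimates for finite element methods for second order hyperbolic equations, SIAM J. Numer. Anal. 13 (1976), 564--576.
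\bibitem{Bo} R.~P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{CGA} M.~H. Carpenter, D. Gottlieb and S. Abarbanel, Time-stable boundary conditions for finite-difference schemes solving hyperbolic systems, J. Comput. Phys. 111 (1994), 220--236.
\bibitem{DMS} S. Demko, W.~F. Moss and P.~W. Smith, Decay rates for inverses of band matrices, Math. Comp. 43 (1984), 491--499.
\bibitem{E} S. Eriksson, Inverses of SBP-SAT finite difference operators approximating the first and second derivative, arXiv:2004.08938.
\bibitem{ELR} D. Estep, M. Loss and J. Rauch, Boundedness of dispersive difference schemes, Math. Comp. 55 (1990), 55--87.
\bibitem{G} B. Gustafsson, The convergence rate for difference approximations to mixed initial boundary value problems, Math. Comp. 29 (1975), 396--406.
\bibitem{KS} H.-O. Kreiss and G. Scherer, Finite element and finite difference methods for hyperbolic partial differential equations, in \emph{Mathematical Aspects of Finite Elements in Partial Differential Equations}, Academic Press, 1974, 195--212.
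\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.
\bibitem{MHI} K. Mattsson, F. Ham and G. Iaccarino, Stable boundary treatment for the wave equation on second-order form, J. Sci. Comput. 41 (2009), 366--383.
\bibitem{MN} K. Mattsson and J. Nordstr\"om, Summation by parts operators for finite difference approximations of second derivatives, J. Comput. Phys. 199 (2004), 503--540.
\bibitem{SN06} M. Sv\"ard and J. Nordstr\"om, On the order of accuracy for difference approximations of initial-boundary value problems, J. Comput. Phys. 218 (2006), 333--352.
\bibitem{SN19} M. Sv\"ard and J. Nordstr\"om, On the convergence rates of energy-stable finite-difference schemes, J. Comput. Phys. 397 (2019), 108819.
\bibitem{SN21} M. Sv\"ard and J. Nordstr\"om, Convergence of energy stable finite-difference schemes with interfaces, J. Comput. Phys. 429 (2021), 110020.
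\bibitem{WK} S. Wang and G. Kreiss, Convergence of summation-by-parts finite difference methods for the wave equation, arXiv:1503.08926; journal version in J. Sci. Comput. 71 (2017), 219--245. Numbered references are to the 2015 preprint.
\bibitem{WNK} S. Wang, A. Nissen and G. Kreiss, Convergence of finite difference methods for the wave equation in two space dimensions, Math. Comp. 87 (2018), 2737--2763.
\end{thebibliography}

\end{document}
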